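# Bayesian Analysis with Ignorable Priors: It Cannot Be CODA

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the likelihood factors into a part for the outcome and a part for the design, a prior that makes the two sets of parameters independent allows the design to be ignored. Known arguments against all such priors compare the Bayesian with a frequentist who is told something about the design. We remove this advantage. For stratified sampling with unknown sampling probabilities, we give a model in which a linear-time estimator obeying the likelihood principle is uniformly $\sqrt n$-consistent, while no ignorable prior has a uniformly consistent posterior. For the partial linear model with $p$ covariates, we prove that every ignorable posterior with bounded fitted values treats certain recorded confounders as if they had not been recorded. Such a posterior can be $\sqrt n$-consistent if and only if $p=O(n)$, however sparse the model. For $s$-sparse models with $p$ polynomially larger than $ns^2$, its best rate is exactly $\sqrt{s\log p/n}$, although the debiased Lasso is efficient when $s\log p=o(\sqrt n)$.

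## 1. Introduction

We show, in two standard high-dimensional models, that treating the outcome model and the design as a priori independent has a cost which no choice of prior can avoid. The frequentist with whom we compare has no information that the Bayesian lacks, and obeys the likelihood principle.

By the design we mean the mechanism that decides which outcomes are observed or which treatment is given. If its parameters are a priori independent of those of the outcome, it drops out of the posterior (Rubin, 1976). Whether this is acceptable has been debated at length; see Robins, Hernán and Wasserman (2015) and Li, Ding and Mealli (2023). Adapting the terminology of Ritov, Bickel, Gamst and Kleijn (2014), we distinguish two analysts.

I. The type I Bayesian uses an *ignorable* prior, under which the outcome parameters are independent of the design. The prior may depend on the sample size, on the class of possible designs and on the parameter of interest.

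II. The type II Bayesian may let the prior for the outcome depend on the design.

Robins and Ritov (1997) proved that procedures which do not use known sampling probabilities are not curse of dimensionality appropriate (CODA). Ritov et al. (2014) extended the argument and traced the difficulty to the likelihood principle. In their sampling example the frequentist is given the design. In their partial linear model the frequentist is told where the design is smooth. Their lower bound for white noise, like that of Bickel and Ritov (2003), concerns a functional chosen after the prior. These results leave open the situation of an observational study, where the parameter of interest is fixed and nobody is told the design.

For that situation, Hahn et al. (2018), Linero (2024) and DiTraglia and Liu (2025) have shown that ridge and other common priors are biased, or are dogmatic about the amount of confounding. Yang (2019), Ray and van der Vaart (2020) and Castillo et al. (2024) construct type II priors that remove the bias. It remained possible that a better ignorable prior, perhaps hierarchical or undersmoothed, would do as well. Such priors exist in sufficiently smooth models (Bickel and Kleijn, 2012; Ray and van der Vaart, 2020). A minimax lower bound cannot decide the matter, because good estimators based on the same likelihood function exist. We know of no earlier bound that separates all ignorable priors from these estimators.

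In Section 2 we consider stratified sampling with an unknown design. We prove a finite-sample lower bound for every type I prior. In one example it yields inconsistency, while a post-stratified mean and a simple type II posterior are both $\sqrt n$-consistent. The failure occurs next to typical draws from the analyst's own prior.

In Section 3 we turn to the partial linear model. The truth is now sparse and linear, and the prior on the regression function is arbitrary. We show that the posterior is insensitive to whether certain confounders were recorded. With matching constructions, this determines when a type I posterior can be $\sqrt n$-consistent, and its exact rate when $p$ is large.

Section 4 summarizes the findings and their limits. The longer proofs are in the Appendix. Throughout, $\theta$ is the parameter of interest, $\pi$ is a prior and $\Pi$ is its posterior. The letters $c$ and $C$ denote positive constants whose values may change.

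## 2. Stratified Random Sampling

We observe an i.i.d. sample $W=(X_i,R_i,R_iY_i)_{i\le n}$. The covariate $X$ has a known distribution on a finite set $\mathcal X$, which may depend on $n$. Given $X$, the variables $R$ and $Y$ are independent Bernoulli with means $g(X)$ and $\beta(X)$. The function $\beta$ is an arbitrary element of $\mathcal B=[1/4,3/4]^{\mathcal X}$, and the parameter of interest is $\theta(\beta)=\mathsf E\beta(X)$.

The design is one of $g_1,\dots,g_N$, and we are not told which. Each is defined by a function $z_j:\mathcal X\to\{-1,1\}$ with $\mathsf Ez_j(X)=0$:
$$
g_j(x)=\begin{cases}g_+,& z_j(x)=1,\\ g_-,& z_j(x)=-1,\end{cases}
\qquad 0<100g_-\le g_+\le1 .
$$
Write $\langle z_j,\beta\rangle=\mathsf Ez_j(X)\beta(X)$. The means of $Y$ in the two strata of design $j$ are
$$
m_j^\pm(\beta)=\theta(\beta)\pm\langle z_j,\beta\rangle. \tag{1}
$$
A type I prior $\pi$ on $\mathcal B$ has the posterior
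$$
\Pi(d\beta\mid W)\propto\pi(d\beta)\prod_{i:R_i=1}\beta(X_i)^{Y_i}\bigl(1-\beta(X_i)\bigr)^{1-Y_i}. \tag{2}
$$

### 2.1 The Frequentist and Type II Analyses

Let $\hat\jmath$ maximize $\sum_iR_iz_j(X_i)$. Let $\hat\theta$ be the average of the two means of the observed $Y_i$ in the strata $\{z_{\hat\jmath}=\pm1\}$, an empty mean being $1/2$. This estimator uses only the unordered complete cases, which can be read off the likelihood function in (2). It therefore obeys the likelihood principle.

For a type II prior, draw $j$ uniformly. Given $j$, let the design be $g_j$, and let $\beta$ be constant on each of its two strata, with independent values uniform on $[1/4,3/4]$.

**Proposition 2.1.** *Let $d_{jk}=P(z_j(X)\ne z_k(X))$ and $\epsilon_n=\max_j\sum_{k\ne j}\exp(-0.3\,ng_+d_{jk})$. For all $\beta\in\mathcal B$ and all $j$, both the mean squared error of $\hat\theta$ and the expected second moment of the type II posterior about $\theta(\beta)$ are at most $C/(ng_-)+\epsilon_n$.*

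The proof is in the Appendix.

### 2.2 The Type I Bayesian Analysis

The lower bound depends on the class of designs through
$$
q(h)=\sup_{\beta\in\mathcal B}\frac1N\#\{j:|\langle z_j,\beta\rangle|>h\}.
$$
This is the largest fraction of the designs with which a single function can be correlated. Put $K=3\cdot10^4$ and
$$
\delta_n(h)=4e^{-ng_-h^2}+2\bigl\{q(h)\,e^{Kng_-h^2}\bigr\}^{1/2}.
$$

**Theorem 2.2.** *Let $\pi$ be any prior on $\mathcal B$ and let $0<h\le1/200$. Draw $\beta_0$ from $\pi$ and, independently, $J$ uniformly from $\{1,\dots,N\}$. Let $b=3/4$ if $\theta(\beta_0)\le1/2$ and $b=1/4$ otherwise, and set*
$$
\beta_1=\beta_0+200h\,(b-\beta_0)\,\mathbf 1\{z_J=-1\}\in\mathcal B .
$$
*Generate $W$ from $(\beta_1,g_J)$, and draw $\tilde\beta$ from the posterior (2). With probability at least $1-\delta_n(h)$,*
$$
|\theta(\tilde\beta)-\theta(\beta_0)|\le23h\qquad\text{and}\qquad|\theta(\beta_1)-\theta(\beta_0)|>24h .
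$$
*In particular, there is a pair $(\beta,j)$ with $\mathsf E_{\beta,j}\,\Pi(|\theta-\theta(\beta)|\le h\mid W)\le\delta_n(h)$.*

Thus the truth moves away from $\beta_0$, and the posterior does not follow it far enough.

*Proof.* Let $Q$ be the law of $(\beta_0,J,W,\tilde\beta)$ described in the theorem. Let $P$ be the law obtained by generating $W$ from $(\beta_0,g_J)$ instead.

Under $P$, the conditional law of $\beta_0$ given $(J,W)$ is (2), because the prior is ignorable. Hence
$$
(\tilde\beta,J,W)\text{ and }(\beta_0,J,W)\text{ have the same law under }P. \tag{3}
$$
In particular, $\tilde\beta$ is independent of $J$ under $P$.

The functions $\beta_1$ and $\beta_0$ differ by at most $100h$, and only where $g_J=g_-$. Also $\beta_0(1-\beta_0)\ge3/16$. With $D=10^4ng_-h^2$, the ratio $L=dQ/dP$ therefore satisfies
$$
\mathsf E_P(L^2\mid\beta_0,J)=\Bigl(1+\mathsf E_X\frac{g_J(\beta_1-\beta_0)^2}{\beta_0(1-\beta_0)}\Bigr)^n\le e^{8D/3}.
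$$
By the Cauchy–Schwarz inequality, every event $A$ satisfies
$$
Q(A)\le\{P(A)\,e^{8D/3}\}^{1/2}. \tag{4}
$$

Let $\bar Y$ be the mean of the observed $Y_i$ in $\{z_J=1\}$. Their number $N_+$ is binomial with parameters $n$ and $g_+/2$. If the data come from $(\beta,g_J)$ and $t\le1/10$, Hoeffding's inequality bounds the probability of $|\bar Y-m_J^+(\beta)|>t$ by
$$
2\,\mathsf Ee^{-2N_+t^2}\le2e^{-0.99\,ng_+t^2}. \tag{5}
$$

We now exclude four events.

1. By (3) and (5), the event $|\bar Y-m_J^+(\tilde\beta)|>20h$ has $P$-probability at most $2e^{-3.96D}$. By (4), its $Q$-probability is at most $\sqrt2\,e^{-D/2}$.
2. Since $\beta_1=\beta_0$ on $\{z_J=1\}$, (5) bounds the $Q$-probability of $|\bar Y-m_J^+(\beta_0)|>h$ by $2e^{-99ng_-h^2}$.
3. By (3), the event $|\langle z_J,\tilde\beta\rangle|>h$ has $P$-probability at most $q(h)$. By (4), its $Q$-probability is at most $\{q(h)e^{8D/3}\}^{1/2}$.
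4. The event $|\langle z_J,\beta_0\rangle|>h$ has $Q$-probability at most $q(h)$.

These bounds sum to at most $\delta_n(h)$. Outside the four events, (1) gives $|\theta(\tilde\beta)-\theta(\beta_0)|\le23h$, while
$$
|\theta(\beta_1)-\theta(\beta_0)|=100h\,|b-\theta(\beta_0)+\langle z_J,\beta_0\rangle|\ge100h\Bigl(\frac14-\frac1{200}\Bigr)>24h .
$$
The last assertion follows by choosing a realization of $(\beta_0,J)$. ∎

The identity (3) also underlies the version of Doob's theorem in Ritov et al. (2014, Section 7), where it gives a positive result. Linero (2024) observed that independent priors make the outcome and the design nearly orthogonal a priori. Inequality (4) shows that they stay nearly orthogonal under the posterior, even when the true functions are not.

### 2.3 Two Examples

We keep $g_+$ and $g_-$ fixed and let $n\to\infty$.

**Orthogonal designs.** Suppose the $z_j$ are orthogonal. For instance, sampling may depend on one unknown covariate, or one unknown interaction, among independent random signs. Bessel's inequality gives $q(h)\le1/(16Nh^2)$, as in lower bounds for statistical query learning (Blum et al., 1994).

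Suppose that $N/n\to\infty$ and $\log N\le g_+n/10$. Then $\delta_n(h)\to0$ for
$$
h^2=\frac{\log(N/n)}{2Kn},
$$
so no type I posterior is uniformly $\sqrt n$-consistent. On the other hand $d_{jk}=1/2$, so $\epsilon_n\le e^{-g_+n/20}$, and both procedures of Section 2.1 are uniformly $\sqrt n$-consistent.

**One covariate in each district.** Let $X=(T,V)$, where the district $T$ is uniform on $\{1,\dots,s\}$ and $V$ is an independent vector of $n$ random signs. In district $t$, sampling depends on one unknown coordinate $j_t$ of $V$. Thus $j=(j_1,\dots,j_s)$ and $z_j(t,v)=v_{j_t}$. The maximizer $\hat\jmath$ is found district by district, in time linear in the size of the data.

**Corollary 2.3.** *Let $s=\lfloor g_+n/(30\log n)\rfloor$. Both procedures of Section 2.1 are uniformly $\sqrt n$-consistent. For all large $n$ and every type I prior, there is a pair $(\beta,j)$ with*
$$
\mathsf E_{\beta,j}\,\Pi\bigl(|\theta-\theta(\beta)|\le1/K\mid W\bigr)\le e^{-cn}.
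$$
*The posterior mean is not uniformly consistent either.*

*Proof.* If $j$ and $k$ differ in $l$ districts, then $d_{jk}=l/(2s)$. Hence $\epsilon_n\le\sum_{l\ge1}(sn\cdot n^{-4.5})^l=o(1/n)$, and Proposition 2.1 applies.

Let $a_{tk}=\mathsf E(V_k\beta(X)\mid T=t)$. Then $\sum_ka_{tk}^2\le1/16$ and $\langle z_j,\beta\rangle=s^{-1}\sum_ta_{tj_t}$. If this average exceeds $h$ in absolute value, then $|a_{tj_t}|>h/2$ in more than $2hs$ districts. For uniformly drawn $j$, these events are independent across districts, and each has probability at most $1/(4nh^2)$. For fixed $h$ and large $n$, therefore,
$$
q(h)\le2^s(4nh^2)^{-2hs}=\exp\{-(1+o(1))\,hg_+n/15\}.
$$
Take $h=1/K$. Then $Kng_-h^2\le hg_+n/100$, so $\delta_n(h)\le e^{-cn}$. At the pair supplied by Theorem 2.2, the posterior concentrates within $23h$ of a point whose distance from the truth exceeds $24h$. Since $\theta$ is bounded, the claim about the mean follows. ∎

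## 3. The Partial Linear Model

In Section 2 the unfavorable $\beta$ was as complicated as a draw from the prior. We now show that the difficulty persists when the truth is simple.

Let $U$ be an $n\times p$ matrix of independent standard normal covariates, with columns $U_1,\dots,U_p$. We observe $U$, a treatment $X$ and an outcome $Y$, where
$$
X=U\gamma+v,\qquad Y=\theta_0X+U\beta+\varepsilon,
$$
and $v,\varepsilon$ are $N(0,I_n)$, independent of each other and of $U$. The parameter set $\Theta_s$ consists of all $(\theta_0,\beta,\gamma)$ such that $|\theta_0|$, $\|\beta\|$ and $\|\gamma\|$ are at most $1$, and $\beta$ and $\gamma$ each have at most $s$ nonzero entries. Norms of vectors are Euclidean. We assume throughout that $s\ge2$ and $s\log(np)\le n$.

### 3.1 The Frequentist Analysis

If $s\log p=o(\sqrt n)$, the debiased Lasso satisfies $\sqrt n(\hat\theta-\theta_0)\rightsquigarrow N(0,1)$ uniformly over $\Theta_s$, and is efficient. See van de Geer et al. (2014, Section 2), and also Zhang and Zhang (2014) and Belloni, Chernozhukov and Hansen (2014).

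This estimator is computed from the Gram matrix of $(X,U)$ and the vector $(X,U)'Y$. These are determined by the likelihood function for $(\theta,\beta)$, so it too obeys the likelihood principle.

### 3.2 The Type I Bayesian Analysis

We do not require the Bayesian to believe that the regression is sparse or linear. A prior on the regression function enters the likelihood only through the vector $f\in\mathbb R^n$ of its values at the observed covariates. We therefore call a *type I prior* any distribution $\pi_U$ of $(\theta,f)$ that depends measurably on $U$, but not on $X$ or $Y$. Its posterior is
$$
\Pi(d\theta,df)\propto\exp\bigl(-\tfrac12\|Y-\theta X-f\|^2\bigr)\,\pi_U(d\theta,df).
$$
This covers spike-and-slab and horseshoe priors, Gaussian processes, tree ensembles and neural networks, with any hyperpriors. Dependence between $\theta$ and $f$ is allowed.

Fix $0<\eta<1/2$ and $B\ge1$. Assume $s\le(p/n)^{1/2-\eta}$, and put
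$$
h=\frac{\eta}{1400B}\sqrt{\frac{s\log(p/n)}n},\qquad\Omega=\{|\theta|\le2h,\ \|f\|\le B\sqrt n\}. \tag{6}
$$
Let $\Pi^\Omega$ be the posterior conditioned on $\Omega$, taken to be zero if $\pi_U(\Omega)=0$.

Given $|\theta_0|\le h$ and numbers $a_1,\dots,a_s$ with $|a_m|\le4h/\sqrt s$, consider data with confounders $w_1,\dots,w_s\in\mathbb R^n$:
$$
X=s^{-1/2}\sum_{m=1}^sw_m+v,\qquad Y=\theta_0X+\sum_{m=1}^sa_mw_m+\varepsilon. \tag{7}
$$
We compare two experiments.

- In the *recorded* experiment, $w_m=U_{J_m}$, where $J_1,\dots,J_s$ are drawn at random without replacement from $\{1,\dots,p\}$. Given these indices, the parameter belongs to $\Theta_s$.
- In the *unrecorded* experiment, $w_m=G_m$, where the $G_m$ are unobserved $N(0,I_n)$ vectors, independent of each other and of everything else.

**Theorem 3.1.** *For every type I prior and every Borel set $A\subset\mathbb R$,*
$$
\bigl|\mathsf E_{\rm rec}\,\Pi^\Omega(\theta\in A)-\mathsf E_{\rm unrec}\,\Pi^\Omega(\theta\in A)\bigr|\le C(n/p)^{\eta/2},
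$$
*where $C$ is an absolute constant.*

The two experiments themselves are far apart. In the first, the covariates explain half of the variance of $X$, and in the second they explain none of it. At a given $\theta$, however, the likelihood uses only $Y-\theta X$, in which each confounder has a small coefficient. Moreover, $f$ has only $n$ coordinates, so it cannot be tuned to most of the $p$ columns.

The proof, given in the Appendix, exchanges one confounder at a time. This is Lindeberg's method, applied to a posterior in the spirit of Chatterjee (2006) and Korada and Montanari (2011). The new difficulty is that the prior may depend on the very column being exchanged.

In the unrecorded experiment $\theta_0$ is not identified, which gives the lower bound.

**Theorem 3.2.** *Under the same assumptions, for every type I prior and every $0<\alpha\le1$, there is $(\theta_0,\beta,\gamma)\in\Theta_s$ such that*
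$$
\mathsf E\,\Pi\bigl(|\theta-\theta_0|\le\alpha h,\ \|f\|\le B\sqrt n\bigr)\le\alpha+C(n/p)^{\eta/2}.
$$

*Proof.* Choose a unit vector $e\in\mathbb R^s$ with $\sum_me_m=0$ and $|e_m|\le\sqrt{2/s}$. For example, take $\lfloor s/2\rfloor$ equal positive entries, as many opposite entries, and a zero if $s$ is odd. For $|\theta_0|\le h$, set
$$
a_m=-2\theta_0s^{-1/2}+\sqrt{2(h^2-\theta_0^2)}\;e_m .
$$
Then $|a_m|\le4h/\sqrt s$.

In the unrecorded experiment, $Z_1=s^{-1/2}\sum_m G_m$ and $Z_2=\sum_m e_mG_m$ are independent standard normal vectors, and
$$
X=v+Z_1,\qquad Y=\theta_0(v-Z_1)+\sqrt{2(h^2-\theta_0^2)}\;Z_2+\varepsilon .
$$
Thus $U$, $X$ and $Y$ are independent, with $X\sim N(0,2I)$ and $Y\sim N(0,(1+2h^2)I)$. The subprobability measure $\nu=\mathsf E_{\rm unrec}\Pi^\Omega(\theta\in\cdot\,)$ therefore does not depend on $\theta_0$.

Let $A=[\theta_0-\alpha h,\theta_0+\alpha h]$. The average of $\nu(A)$ over $\theta_0\in[-h,h]$ is at most $\alpha$, so $\nu(A)\le\alpha$ for some $\theta_0$. The event in the theorem is contained in $\Omega$, so its posterior probability is at most $\Pi^\Omega(\theta\in A)$. Apply Theorem 3.1 and choose a realization of $J_1,\dots,J_s$. ∎

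The bound on $\|f\|$ only excludes posteriors that fit the data very badly. Suppose, for example, that $\pi_U(|\theta|\le1,\|f\|\le\sqrt n)\ge e^{-an}$ for a constant $a$. With probability tending to one, $\|X\|$ and $\|Y\|$ are at most $3\sqrt n$. For $B>9$ we then have
$$
\Pi(|\theta|\le2,\ \|f\|>B\sqrt n)\le\exp\bigl[\{a+49/2-(B-9)^2/2\}\,n\bigr],
$$
so for large $B$ the restriction on $f$ can be dropped from Theorem 3.2.

For such priors the theorem also limits credible sets. Let $p/n\to\infty$, and consider any set of posterior probability at least $1/2$. At the parameter of Theorem 3.2, the probability that this set both covers $\theta_0$ and has diameter at most $\alpha h$ is at most $2\alpha+o(1)$.

### 3.3 Type I Priors with the Best Frequentist Behavior

We say that a sequence of type I priors *attains the rate* $r_n$ if there is a $B$ such that, for every $L_n\to\infty$,
$$
\sup_{\Theta_s}\mathsf E\,\Pi\bigl(|\theta-\theta_0|>L_nr_n\ \text{ or }\ \|f\|>B\sqrt n\bigr)\to0 .
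$$

**Proposition 3.3.** *There are type I priors that attain*

*(a) the rate $\sqrt{s\log(np)/n}$;*

*(b) the rate $\sqrt{n+p}/n$, even without sparsity.*

Part (a) is standard; compare Ghosal, Ghosh and van der Vaart (2000) and Castillo, Schmidt-Hieber and van der Vaart (2015). For (b), we build a prior that imitates the moment estimators of Dicker (2014) and Chen, Liu and Mukherjee (2024). Like those estimators, it uses the known covariance of the covariates. Both parts are proved in the Appendix.

**Corollary 3.4.**

*(i) Whatever the sparsity $s$, a type I prior attaining the rate $n^{-1/2}$ exists if and only if $p=O(n)$.*

*(ii) Suppose $p\ge n^{1+\eta}$ and $s\le(p/n)^{1/2-\eta}$ for some $\eta>0$. Then the rate $\sqrt{s\log p/n}$ is attained by a type I prior, and no faster rate is.*

*Proof.* For (i), sufficiency is Proposition 3.3(b). If $p/n\to\infty$ along a subsequence, apply Theorem 3.2 to $\Theta_2\subset\Theta_s$, with $\eta=1/4$ and $\alpha=1/2$. There $\sqrt n\,h\to\infty$.

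For (ii), the quantities $\log(p/n)$, $\log p$ and $\log(np)$ have the same order. Combine Proposition 3.3(a) with Theorem 3.2. ∎

For example, let $p=n^3$ and $s\asymp\sqrt n/\log^2n$. The debiased Lasso is efficient, while the best type I rate is $n^{-1/4}(\log n)^{-1/2}$.

## 4. Summary

Our results lead to three conclusions.

1. *The likelihood principle is not the only source of the difficulty.* In both models, an estimator computed from the outcome likelihood function is $\sqrt n$-consistent. What fails is Bayes' rule with a prior that is independent of the design.

2. *The bias cannot be removed by choosing a better ignorable prior.* In the partial linear model, a $\sqrt n$-consistent posterior with bounded fitted values must use a type II prior as soon as $p/n\to\infty$. This holds even with only two confounders.

3. *The unfavorable parameters are not exotic.* In Section 2 they are uniformly within $100h$ of typical draws from the prior. In Section 3 they are sparse linear models with randomly placed confounders.

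The results have limits. Section 2 assumes a ratio of at least 100 between the two sampling probabilities, and we have not optimized this or the other constants. Section 3 concerns the posterior distribution and its credible sets. It does not exclude an accurate posterior mean obtained from a widely dispersed posterior. Finally, Theorem 3.2 and Proposition 3.3 determine the rate when $p=O(n)$ and in the range of Corollary 3.4(ii), but leave a gap in between.

## Appendix: Proofs

### Proof of Proposition 2.1

Let $j$ be the true index, fix $k\ne j$ and write $d=d_{jk}$. Since $z_j$ and $z_k$ have mean zero, each of the events $\{z_j=1,z_k=-1\}$ and $\{z_j=-1,z_k=1\}$ has probability $d/2$.

The variable $R(z_j-z_k)/2$ equals $1$ with probability $g_+d/2$, and $-1$ with probability $g_-d/2$. By Chernoff's bound, a sum of $n$ copies is nonpositive with probability at most
$$
\exp\{-nd(\sqrt{g_+}-\sqrt{g_-})^2/2\}\le e^{-0.4\,ng_+d}.
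$$
Hence $P(\hat\jmath\ne j)\le\epsilon_n$.

Let $N_\pm$ be the numbers of complete cases in the true strata. The two stratum means have conditional mean squared errors at most $1/(1+N_\pm)$, and $\mathsf E(1+N_\pm)^{-1}\le2/(ng_-)$. Together with (1), this proves the claim for $\hat\theta$.

For the type II prior, compare the indices $k$ and $j$ at the same two values of $\beta$. The likelihoods differ only at observations with $z_k\ne z_j$, and there the outcome factor changes by at most $3^{R_i}$. The posterior odds of $k$ against $j$ are therefore at most
$$
\Lambda_k=\prod_{i:z_k(X_i)\ne z_j(X_i)}\Bigl(\frac{3g_k(X_i)}{g_j(X_i)}\Bigr)^{R_i}\Bigl(\frac{1-g_k(X_i)}{1-g_j(X_i)}\Bigr)^{1-R_i}.
$$
We have
$$
\mathsf E\Lambda_k^{1/2}\le\Bigl(1-d+d\sqrt{3g_+g_-}+d\sqrt{(1-g_+)(1-g_-)}\Bigr)^n\le e^{-0.3\,ng_+d}.
$$
Since $\min(1,\sum_k\Lambda_k)\le\sum_k\Lambda_k^{1/2}$, the expected posterior probability of a wrong index is at most $\epsilon_n$.

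Given the true index, the log posterior density of each stratum mean has second derivative at most $-N_\pm$. Its second moment about the mode is thus at most $1/N_\pm$. The mode is the projection of the sample mean onto $[1/4,3/4]$, and so is at least as close to $m_j^\pm(\beta)$ as the sample mean is. When $N_\pm=0$, the error is at most $1/2$. The claim follows as before. ∎

### Proof of Theorem 3.1

Put
$$
\lambda=\log(p/n),\qquad M=\eta\lambda/20,\qquad\tau=7h/\sqrt s,\qquad\rho=5B\tau\sqrt n=\eta\sqrt\lambda/40 .
$$
We may assume $M\ge1$, since otherwise the theorem holds with $C=e^{10}$. Note that $\rho^2\le M$ and $h\le1/2800$.

Let $G\sim N(0,I_n)$. Since $M^2/(8\rho^2)=\lambda/2$ and $\lambda\le n$, we have
$$
P(\|G\|>3\sqrt n)\le e^{-2n}\le n/p,\qquad P(|y'G|>M/2)\le2\sqrt{n/p}\quad\text{if }\|y\|\le\rho. \tag{8}
$$

We first prove a uniform law of large numbers over the columns of $U$. Let $[x]$ denote $x$ truncated to $[-2M,2M]$, and define
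$$
\mathcal H=\{w\mapsto y'w+b\|w\|^2:\ \|y\|\le\rho,\ |b|\le\rho^2/n\}.
$$
Let $\mathcal G$ be the class of ratios
$$
w\mapsto\frac{\int e^{[\psi(w)]}\,\nu_1(d\psi)}{\int e^{[\psi(w)]}\,\nu_0(d\psi)},
$$
where $\nu_0$ is a probability measure on $\mathcal H$ and $0\le\nu_1\le\nu_0$. Let $\chi(x)=\min\{1,(2|x|/M-1)_+\}$. For a class $\mathcal F$, write
$$
\Delta(\mathcal F)=\sup_{F\in\mathcal F}\Bigl|\frac1p\sum_{j=1}^pF(U_j)-\mathsf EF(G)\Bigr| .
$$
All our classes consist of continuous functions, so these suprema are measurable.

**Lemma A.1.** *We have $\mathsf E\Delta(\chi\circ\mathcal H)\le Ce^M\sqrt{n/p}$ and $\mathsf E\Delta(\mathcal G)\le Ce^{9M}\sqrt{n/p}$.*

*Proof.* Let $\mathfrak R(\mathcal F)=\mathsf E\sup_{F\in\mathcal F}|p^{-1}\sum_j\xi_jF(U_j)|$, where the $\xi_j$ are independent random signs. We use three standard facts (Ledoux and Talagrand, 1991, Theorem 4.12 and Lemma 6.3; Bartlett and Mendelson, 2002, Theorem 12).

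- $\mathsf E\Delta(\mathcal F)\le2\mathfrak R(\mathcal F)$.
- If $\varphi$ is $L$-Lipschitz, then $\mathfrak R(\varphi\circ\mathcal F)\le2L\,\mathfrak R(\mathcal F)+|\varphi(0)|p^{-1/2}$.
- $\mathfrak R$ is subadditive under sums and differences of classes, and is not increased by forming mixtures of total mass at most one.

Since $\mathsf E\|G\|^4\le3n^2$,
$$
\mathfrak R(\mathcal H)\le\rho\sqrt{n/p}+\rho^2\sqrt{3/p}\le3e^M\sqrt{n/p}.
$$
The function $\chi$ is $2$-Lipschitz, which gives the first claim.

The function $e^{[x]}$ is $e^{2M}$-Lipschitz. The classes of numerators $F_1$ and denominators $F_0$ therefore have complexity at most $Ce^{3M}\sqrt{n/p}$. We have $F_0\ge e^{-2M}$, and $1/\max(x,e^{-2M})$ is $e^{4M}$-Lipschitz. So the class of reciprocals $1/F_0$ has complexity at most $Ce^{7M}\sqrt{n/p}$. Finally,
$$
4F_1/F_0=(F_1+1/F_0)^2-(F_1-1/F_0)^2,
$$
and the square function is $4e^{2M}$-Lipschitz on the relevant range $[-2e^{2M},2e^{2M}]$. ∎

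For $0\le l\le s$, consider the hybrid experiment (7) with $w_m=U_{J_m}$ for $m\le l$ and $w_m=G_m$ for $m>l$. We show that consecutive hybrids give values of $\mathsf E\,\Pi^\Omega(\theta\in A)$ that differ by at most $Ce^{9M}\sqrt{n/p}$. This proves the theorem, because
$$
s\,e^{9M}\sqrt{n/p}\le(n/p)^{\eta-9\eta/20}\le(n/p)^{\eta/2}.
$$

Hybrids $l-1$ and $l$ differ only in $w=w_l$. At a cost of at most $s/p\le\sqrt{n/p}$ in total variation, replace $J_l$ by an index $J$ that is uniform on $\{1,\dots,p\}$ and independent of everything else. Thus $w$ is either $G_l$ or $U_J$. Let $\mathcal S$ be the $\sigma$-field generated by $U$, $v$, $\varepsilon$, $(J_m)_{m<l}$ and $(G_m)_{m>l}$. On the event $\pi_U(\Omega)=0$, all the measures below are taken to be zero.

*Step 1: leaving out one confounder.* Write $\omega=(\theta,f)$ and $b_m(\omega)=a_m+(\theta_0-\theta)/\sqrt s$. On $\Omega$ we have $|b_m|\le\tau$. With $b=b_l$,
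$$
Y-\theta X-f=\varepsilon+d(\omega)+b(\omega)w,\qquad d(\omega)=(\theta_0-\theta)v+\sum_{m\ne l}b_m(\omega)w_m-f .
$$
Define the $\mathcal S$-measurable probability measure
$$
\mu(d\omega)\propto\mathbf 1_\Omega(\omega)\exp\bigl(-\tfrac12\|\varepsilon+d(\omega)\|^2\bigr)\,\pi_U(d\omega).
$$
Then $\Pi^\Omega$ equals $\Pi_w$, where
$$
\Pi_w(d\omega)\propto e^{\psi_\omega(w)}\mu(d\omega),\qquad\psi_\omega(w)=-b\,(\varepsilon+d)'w-\tfrac12b^2\|w\|^2 .
$$
Let $\bar\Pi_w$ be defined in the same way, with $[\psi_\omega(w)]$ in place of $\psi_\omega(w)$.

Let $\mathcal E\in\mathcal S$ be the event that $\|\varepsilon\|\le3\sqrt n$ and $\sup_\Omega\|d\|\le2B\sqrt n$. We have
$$
d+f=(\theta_0-\theta)\Bigl(v+s^{-1/2}\sum_{m\ne l}w_m\Bigr)+\sum_{m\ne l}a_mw_m .
$$
The two random vectors on the right are centered normal, with covariances at most $2I$ and $16h^2I$. By (8), outside an event of probability $2n/p$, we have $\sup_\Omega\|d+f\|\le25h\sqrt n\le\sqrt n$. Hence $P(\mathcal E^c)\le3n/p$.

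On $\mathcal E$, both $\psi_\omega$ and $w\mapsto\tau d(\omega)'w$ belong to $\mathcal H$ for every $\omega\in\Omega$.

*Step 2: the truncated posteriors agree.* On $\mathcal E$, the function $F(w)=\bar\Pi_w(\theta\in A)$ is an $\mathcal S$-measurable element of $\mathcal G$. Its conditional expectation given $\mathcal S$ is $p^{-1}\sum_jF(U_j)$ when $w=U_J$. It is the standard normal integral of $F$ when $w=G_l$. By Lemma A.1, the two unconditional expectations differ by at most
$$
\mathsf E\Delta(\mathcal G)+P(\mathcal E^c)\le Ce^{9M}\sqrt{n/p}.
$$

It remains to bound the effect of truncation. Steps 3 to 5 apply to both choices of $w$.

*Step 3: large inner products are rare under $\mu$.* Define a subset of $\Omega$ and an event by
$$
\mathcal A=\{\omega\in\Omega:\tau|w'd(\omega)|\le M\},\qquad\mathcal N=\{\tau|w'\varepsilon|+\tfrac12\tau^2\|w\|^2\le M\}.
$$
In both cases $w$ is standard normal and independent of $\varepsilon$. If $\|w\|$ and $\|\varepsilon\|$ are at most $3\sqrt n$, then $\tau^2\|w\|^2\le\rho^2\le M$ and $\|\tau\varepsilon\|\le\rho$. So (8) gives
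$$
P(\mathcal N^c)\le C\sqrt{n/p}. \tag{9}
$$
Next, $\mathbf 1\{|x|>M\}\le\chi(x)\le\mathbf 1\{|x|>M/2\}$. On $\mathcal E$, for each $\omega\in\Omega$, we therefore have
$$
P(\omega\notin\mathcal A\mid\mathcal S)\le2\sqrt{n/p}+\Delta(\chi\circ\mathcal H).
$$
Integrating with respect to $\mu$ and using Lemma A.1 gives
$$
\mathsf E\mu(\mathcal A^c)\le Ce^M\sqrt{n/p}. \tag{10}
$$

*Step 4: they are also rare under $\Pi_w$.* This is where we use the randomness of $\varepsilon$. For $t=\pm\tau$, let $\mu_t(d\omega)\propto e^{-tw'd(\omega)}\mu(d\omega)$.

On $\mathcal N$, we have $\psi_\omega(w)\ge-2M$ for $\omega\in\mathcal A$, and $\psi_\omega(w)\le M+\tau|w'd(\omega)|$ for all $\omega\in\Omega$. Also $\int_{\mathcal A}e^{-tw'd}\,d\mu\le e^M\mu(\mathcal A)$. If $\mu(\mathcal A)>0$, it follows that
$$
\frac{\Pi_w(\mathcal A^c)}{\Pi_w(\mathcal A)}\le e^{3M}\sum_{t=\pm\tau}\frac{\int_{\mathcal A^c}e^{-tw'd}\,d\mu}{\mu(\mathcal A)}\le e^{4M}\sum_{t=\pm\tau}\frac{\mu_t(\mathcal A^c)}{\mu_t(\mathcal A)} .
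$$
Consequently, on $\mathcal N$,
$$
\Pi_w(\mathcal A^c)\le2e^{4M}\sum_{t=\pm\tau}\mu_t(\mathcal A^c). \tag{11}
$$
Indeed, (11) is trivial if some $\mu_t(\mathcal A^c)$ is at least $1/2$, and otherwise it follows from the preceding display.

Now condition on everything except $\varepsilon$. This fixes $w$, $d$, $\pi_U$ and $\mathcal A$. Write $\mu(\mathcal A^c)=\Phi(\varepsilon)$. By the definition of $\mu$, we have $\mu_t(\mathcal A^c)=\Phi(\varepsilon+tw)$. The standard normal density $\phi$ satisfies
$$
\phi(\varepsilon)/\phi(\varepsilon+tw)=\exp\bigl(tw'\varepsilon+\tfrac12t^2\|w\|^2\bigr)\le e^M\qquad\text{on }\mathcal N .
$$
A change of variables gives $\mathsf E\,\mathbf 1_{\mathcal N}\,\mu_t(\mathcal A^c)\le e^M\,\mathsf E\mu(\mathcal A^c)$. With (10) and (11), this yields
$$
\mathsf E\,\mathbf 1_{\mathcal N}\,\Pi_w(\mathcal A^c)\le Ce^{6M}\sqrt{n/p}. \tag{12}
$$

*Step 5: removing the truncation.* On $\mathcal N$ we have $|\psi_\omega(w)|\le2M$ for $\omega\in\mathcal A$. The restrictions of $\Pi_w$ and $\bar\Pi_w$ to $\mathcal A$ are then proportional. Hence their total variation distance is at most
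$$
\Pi_w(\mathcal A^c)+\bar\Pi_w(\mathcal A^c)\le\Pi_w(\mathcal A^c)+e^{4M}\mu(\mathcal A^c).
$$
By (9), (10) and (12), the expected distance is at most $Ce^{6M}\sqrt{n/p}$. Together with Step 2, this gives the required bound for consecutive hybrids. ∎

### Proof of Proposition 3.3

All stochastic orders below are uniform in the parameter.

(a) The set of admissible pairs $(\theta,\beta)$ has a $1/n$-net with at most $(np)^{Cs}$ points. Draw a point $(\theta,\tilde\beta)$ uniformly from this net and put $f=U\tilde\beta$. Since $s\log(np)\le n$, a union bound shows that, for a large constant $B$, all these vectors satisfy $\|f\|\le B\sqrt n$ with probability tending to one.

The likelihood ratio of a net point against the truth is $\Lambda=\exp(\varepsilon'\zeta-\|\zeta\|^2/2)$, where $\zeta=(\theta-\theta_0)X+U(\tilde\beta-\beta)$. The entries of $\zeta$ are i.i.d. centered normal, with variance $\sigma^2\ge(\theta-\theta_0)^2$. Since $|\theta-\theta_0|\le2$,
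$$
\mathsf E\Lambda^{1/2}=\mathsf Ee^{-\|\zeta\|^2/8}=(1+\sigma^2/4)^{-n/2}\le e^{-n(\theta-\theta_0)^2/16}.
$$
At the net point nearest to the truth, $\sigma^2=O(n^{-2})$, so $\Lambda\ge1/4$ with probability tending to one. On this event,
$$
\Pi(|\theta-\theta_0|>r)\le\min\Bigl(1,4\sum\Lambda\Bigr)\le2\sum\Lambda^{1/2},
$$
where the sums run over net points with $|\theta-\theta_0|>r$. The right side has expectation at most $2(np)^{Cs}e^{-nr^2/16}$, which proves (a).

(b) Put $r_n=\sqrt{n+p}/n$. The prior below has $|\theta|\le2$ and $\|f\|\le18\sqrt n$. By passing to subsequences, we may therefore assume $r_n\to0$.

Let $S=UU'/p$, with eigenvalues $\lambda_1\le\dots\le\lambda_n$, and let $k=\lfloor n/2\rfloor$. Let $P_-$ and $P_+$ project onto the first $k$ and the last $k$ vectors of an eigenbasis, chosen as a measurable function of $S$. Define
$$
a=\frac{\operatorname{tr}(P_-S)}{\operatorname{tr}(P_+S)}\in[0,1],\qquad H=\tfrac12(P_--aP_+).
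$$
Then $H$ commutes with $S$, $\|H\|_{\rm op}\le1/2$ and $\operatorname{tr}(HS)=0$. We claim that, with probability tending to one,
$$
\operatorname{tr}H\ge c\sqrt n/r_n,\qquad\|HS\|_F^2\le Cn, \tag{13}
$$
where $\|\cdot\|_F$ is the Frobenius norm.

If $p\le n/2$, then $a=0$, $HS=0$ and $\operatorname{tr}H=k/2$, so (13) holds.

If $p>n/2$, then $\max_i|\lambda_i-1|\le C\sqrt{n/p}$ with probability tending to one (Davidson and Szarek, 2001, Theorem II.13). This gives the second bound in (13), and also $\operatorname{tr}(P_+S)\le Cn$. If $m$ is a median eigenvalue, then
$$
\operatorname{tr}(P_+S)-\operatorname{tr}(P_-S)=\sum_i|\lambda_i-m|\ge\frac{\|S-mI\|_F^2}{\lambda_n-\lambda_1}\ge\frac{\sum_{i\ne j}S_{ij}^2}{\lambda_n-\lambda_1}.
$$
The last numerator has mean $n(n-1)/p$. Its variance is $O(n^3/p^2)$, because terms with disjoint indices are independent and $\mathsf ES_{ij}^4\le9/p^2$. So, with probability tending to one, the left side is at least $cn\sqrt{n/p}$. Hence $1-a\ge c\sqrt{n/p}$, and (13) follows from $\operatorname{tr}H=k(1-a)/2$.

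Given $S$, the law of $U$ is invariant under right multiplication by orthogonal matrices. Also $\operatorname{tr}(U'HU)=0$. For any unit vector $u$, the formula for the second moment of a quadratic form on the sphere gives
$$
\mathsf E\bigl\{(u'U'HUu)^2\mid S\bigr\}=\frac{2p^2\|HS\|_F^2}{p(p+2)}\le2\|HS\|_F^2 .
$$
By (13) and polarization, $\gamma'U'HU\beta$ and $\gamma'U'HU\gamma$ are $O_P(\sqrt n)$. Conditioning on $U$ to handle the terms that involve $v$ or $\varepsilon$, we obtain
$$
X'H(Y-\theta_0X)=O_P(\sqrt n),\qquad X'HX=\operatorname{tr}H+O_P(\sqrt n). \tag{14}
$$

Now let $\theta$ be uniform on $[-2,2]$. Independently, let $f$ have density proportional to
$$
\exp\bigl(-\tfrac12f'\{(I-H)^{-1}-I\}f\bigr)\,\mathbf 1\{\|f\|\le18\sqrt n\}.
$$
This is a proper type I prior. If the indicator is omitted, the posterior is still proper. Given $\theta$, the vector $f$ is then $N\bigl((I-H)(Y-\theta X),\,I-H\bigr)$. On the event $\|X\|,\|Y\|\le3\sqrt n$, the indicator therefore changes the posterior by at most $e^{-2n}$ in total variation.

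Without the indicator, the posterior density of $\theta$ on $[-2,2]$ is proportional to
$$
\exp\bigl(-\tfrac12(Y-\theta X)'H(Y-\theta X)\bigr).
$$
By (13) and (14), with probability tending to one this is a normal density restricted to $[-2,2]$. Its center is $\theta_0+O_P(r_n)$, and its variance parameter is $O_P(r_n/\sqrt n)=O_P(r_n^2)$. Since $|\theta_0|\le1$, this proves (b). ∎

## References

Bartlett, P. L. and Mendelson, S. (2002). Rademacher and Gaussian complexities: Risk bounds and structural results. *J. Mach. Learn. Res.* **3** 463–482.

Belloni, A., Chernozhukov, V. and Hansen, C. (2014). Inference on treatment effects after selection among high-dimensional controls. *Rev. Econ. Stud.* **81** 608–650.

Bickel, P. J. and Kleijn, B. J. K. (2012). The semiparametric Bernstein–von Mises theorem. *Ann. Statist.* **40** 206–237.

Bickel, P. J. and Ritov, Y. (2003). Nonparametric estimators which can be "plugged-in". *Ann. Statist.* **31** 1033–1053.

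Blum, A., Furst, M., Jackson, J., Kearns, M., Mansour, Y. and Rudich, S. (1994). Weakly learning DNF and characterizing statistical query learning using Fourier analysis. In *Proc. 26th ACM Symposium on Theory of Computing* 253–262.

Castillo, I., L'Huillier, A., Ray, K. and Travis, L. (2024). A variational Bayes approach to inference for low-dimensional parameters in high-dimensional linear regression. arXiv:2406.12659.

Castillo, I., Schmidt-Hieber, J. and van der Vaart, A. (2015). Bayesian linear regression with sparse priors. *Ann. Statist.* **43** 1986–2018.

Chatterjee, S. (2006). A generalization of the Lindeberg principle. *Ann. Probab.* **34** 2061–2076.

Chen, X., Liu, L. and Mukherjee, R. (2024). Method-of-moments inference for GLMs and doubly robust functionals under proportional asymptotics. arXiv:2408.06103.

Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces* **I** 317–366. North-Holland, Amsterdam.

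Dicker, L. H. (2014). Variance estimation in high-dimensional linear models. *Biometrika* **101** 269–284.

DiTraglia, F. J. and Liu, L. (2025). Bayesian double machine learning for causal inference. arXiv:2508.12688.

Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. *Ann. Statist.* **28** 500–531.

Hahn, P. R., Carvalho, C. M., Puelz, D. and He, J. (2018). Regularization and confounding in linear regression for treatment effect estimation. *Bayesian Anal.* **13** 163–182.

Korada, S. B. and Montanari, A. (2011). Applications of the Lindeberg principle in communications and statistical learning. *IEEE Trans. Inform. Theory* **57** 2440–2450.

Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces.* Springer, Berlin.

Li, F., Ding, P. and Mealli, F. (2023). Bayesian causal inference: A critical review. *Philos. Trans. Roy. Soc. A* **381** 20220153.

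Linero, A. R. (2024). In nonparametric and high-dimensional models, Bayesian ignorability is an informative prior. *J. Amer. Statist. Assoc.* **119**. arXiv:2111.05137.

Ray, K. and van der Vaart, A. (2020). Semiparametric Bayesian causal inference. *Ann. Statist.* **48** 2999–3020.

Ritov, Y., Bickel, P. J., Gamst, A. C. and Kleijn, B. J. K. (2014). The Bayesian analysis of complex, high-dimensional models: Can it be CODA? *Statist. Sci.* **29** 619–639.

Robins, J. M., Hernán, M. A. and Wasserman, L. (2015). Discussion of "On Bayesian estimation of marginal structural models". *Biometrics* **71** 296–299.

Robins, J. M. and Ritov, Y. (1997). Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. *Stat. Med.* **16** 285–319.

Rubin, D. B. (1976). Inference and missing data. *Biometrika* **63** 581–592.

van de Geer, S., Bühlmann, P., Ritov, Y. and Dezeure, R. (2014). On asymptotically optimal confidence regions and tests for high-dimensional models. *Ann. Statist.* **42** 1166–1202.

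Yang, D. (2019). Posterior asymptotic normality for an individual coordinate in high-dimensional linear regression. *Electron. J. Stat.* **13** 3082–3094.

Zhang, C.-H. and Zhang, S. S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. *J. Roy. Statist. Soc. Ser. B* **76** 217–242.
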